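# The gravitational signal of a single encounter determines the equation of state of a star

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small mass scattered by a compact star sets it into oscillation, and the resulting gravitational signal is known to differ from that of a black hole. We show that this signal identifies the star completely. For an assigned mass and orbit, the spectra of all non-dissipative stars lie below one envelope, which is fixed by black hole quantities. We then prove that the waveform of any one radiating multipole, known on any frequency interval, determines the radius of a barotropic star and its equation of state up to the central pressure. The result covers the dominant polar quadrupole, which is coupled to the fluid. If the encounter excites at least one quasi-normal mode, the energy spectrum alone is sufficient.

## 1. Introduction

Gravitational wave detectors now observe neutron stars, and the next generation of instruments is expected to be sensitive to their oscillations. How much can such a signal tell about its source? Could two stars of the same mass, made of different matter, emit exactly the same waves?

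A simple setting for these questions is the scattering of a mass $m_0$ by a body of mass $M\gg m_0$. Ferrari [1], reporting work with Gualtieri and Borrelli [2], presented the $\ell=m=2$ energy spectrum for one polytropic star and two orbits. It has sharp lines at the fluid modes, which are absent for a black hole, and she concluded that the signal reveals the nature of the source. Axial perturbations [3] and closed orbits [4] have also been studied, and the relativistic tidal response of a given star can now be computed from its scattering amplitudes [5].

Less is known about the inverse problem. Lindblom [6] showed that the equation of state follows from the masses and radii of a whole sequence of stars. For a single star, Tsui, Leung and Wu [7] and Völkel and Kokkotas [8] obtained approximate reconstructions from the axial modes. Suvorov [9] showed that the axial potentials, given as functions of $r$ and $\ell$, determine the star. Axial perturbations, however, obey a single wave equation and do not make the fluid pulsate. For the polar perturbations, which carry the lines seen in [1], we know of no uniqueness result. A few polar observables are certainly not enough: Zhang et al. [10] have constructed different stars with the same mass, tidal deformability and f-mode frequency.

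We shall prove that the signal of one encounter, in one multipole of either parity, singles out the star within an infinite-dimensional class of equations of state. In section 2 we express the signal in terms of the reflection coefficient of the body. In section 3, which is the main step, we show that this coefficient determines the interior. In section 4 we combine the two results and dispense with the phase of the signal. We work in linear perturbation theory about a non-rotating body, with $G=c=1$ and a fixed $\ell\ge2$.

## 2. The scattering of a mass: the exact form of the spectrum

Since the work of Regge, Wheeler and Zerilli, it has been known that each multipole of the exterior field obeys a wave equation. For a time dependence $e^{-i\omega t}$,

$$Z''+(\omega^2-V_{\rm ext})Z=J, \tag{1}$$

where a prime denotes the derivative with respect to the tortoise coordinate $x$. We use the functions and sources of Martel and Poisson [11]. Let $X_\pm$ be the homogeneous solutions which behave as $e^{\pm i\omega x}$ at infinity. They are analytic for ${\rm Re}\,\omega>0$, and complex conjugate for real $\omega$.

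The mass follows an equatorial geodesic with specific energy $E>1$, whose turning point lies outside the body. We set $t=\varphi=\tau=0$ there. Then $r$ is even in the proper time $\tau$, while $t$, $\varphi$ and $u=dr/d\tau$ are odd. Inserting a point mass in eqs. (4.27) and (5.16) of [11] gives

$$A[X]\equiv\int XJ\,dx=m_0\int_{-\infty}^{\infty}d\tau\,e^{i(\omega t-m\varphi)}\left[(\alpha_1+iu\alpha_2)X+(\alpha_3+iu\alpha_4)X'\right]. \tag{2}$$

The $\alpha_j$ are rational in $r$ and polynomial in $\omega$, with real coefficients, and are regular for $r>2M$. The terms odd in $u$ come from $T^{r\varphi}$. They carry a factor $-im$ in the polar case and $-i\omega$ in the axial case, which accounts for the $i$. At large $|\tau|$ the integral is oscillatory and is understood as a Fourier transform, i.e. in the sense of Abel; see [12] for its numerical treatment.

We need two properties of $A_\pm=A[X_\pm]$.

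First, for real $\omega$ and real $X$, the substitution $\tau\to-\tau$ conjugates the integrand. Hence $A[X]$ is real, and $A_-=\overline{A_+}$ on the real axis.

Second, $A_\pm$ extend analytically to ${\rm Re}\,\omega>0$. This is clear for any finite part of the orbit. On the two distant legs, $u$, $t$ and $\varphi$ are analytic functions of $r$, with $t=\pm r/v+O(\log r)$, where $0<v<1$ is the speed at infinity. For $|\arg\omega r|\le\pi/2$ the integrand is therefore $e^{i\sigma\omega r}$ times a factor of at most power growth, where $\sigma=\pm v^{-1}\pm1\ne0$. We rotate the end of the contour to the direction in which this exponential decreases. The integral then converges locally uniformly in $\omega$.

The body enters only through the homogeneous solution which matches its interior, or is ingoing at its horizon. We write this solution as $X_-+\mathcal R(\omega)X_+$, which defines the reflection coefficient $\mathcal R$. Its Wronskian with $X_+$ is $2i\omega$. The outgoing solution of (1) thus tends to $Z_\infty e^{i\omega x}$, with

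$$Z_\infty=\frac{A_-+\mathcal RA_+}{2i\omega}. \tag{3}$$

A splitting of this kind is used for echoes in [13]. Writing $A_+=|A_+|e^{i\psi}$ and using the flux formula of [11], we obtain for $\omega>0$

$$\frac{dE_{\ell m}}{d\omega}=\mathcal E\,\frac{|1+\mathcal Re^{2i\psi}|^2}{4},\qquad \mathcal E=\frac{(\ell+2)!}{64\pi^2(\ell-2)!}\,|A_+|^2 . \tag{4}$$

The functions $\mathcal E$ and $\psi$ depend on the masses and on the orbit, but not on the structure of the body.

### 2.1 Stars and black holes

For a non-dissipative star the interior equations are real at real $\omega$. Hence $\mathcal R=e^{2i\delta}$ with $\delta$ real, and

$$\frac{dE_{\ell m}}{d\omega}=\mathcal E\cos^2(\delta+\psi). \tag{5}$$

The argument is the one behind Watson's theorem on final state interactions [14].

For a black hole $|\mathcal R|^2=1-\mathcal T$, where $\mathcal T>0$ is the transmission probability of the potential barrier. By (4), wherever $\mathcal E\neq0$ its spectrum lies strictly between $0$ and $\mathcal E$. The amplitude at the horizon has modulus $\sqrt{\mathcal T}|A_+|/2\omega$, so the absorbed spectrum is

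$$\frac{dE^{H}_{\ell m}}{d\omega}=\frac{\mathcal T\mathcal E}{4}. \tag{6}$$

Thus, *no non-dissipative star radiates more than $4/\mathcal T$ times the spectrum which a black hole would absorb in the same encounter. On any interval where $\mathcal E\ne0$ and $\delta+\psi$ changes by $\pi$, the stellar spectrum attains this bound and also has an exact zero. The black hole spectrum does neither.*

Near a weakly damped mode $\omega_0-i\eta$, set $\epsilon=(\omega-\omega_0)/\eta$ and $\mathcal Re^{2i\psi}=e^{2i\zeta}(\epsilon-i)/(\epsilon+i)$. The spectrum becomes $\mathcal E(\epsilon\cos\zeta+\sin\zeta)^2/(1+\epsilon^2)$. To the extent that $\zeta$ and $\mathcal E$ are constant across the line, this is a Fano profile [15] of height $\mathcal E(\omega_0)$, whatever the equation of state. For closed orbits such resonances were described with an oscillator model in [4].

## 3. From the reflection coefficient to the interior of the star

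For a single Schrödinger equation, Borg and Marchenko showed that the logarithmic derivative of the regular solution, as a function of frequency, determines the potential. Simon [16] localized this result by working at large imaginary frequency. We borrow that idea, together with the layer-by-layer comparison which Kohn and Vogelius [17] used for piecewise analytic conductivities. Their theorems do not apply here. The polar problem couples gravitational and acoustic waves, only the former reach the observer, and the sound speed may vanish at the surface.

We consider static perfect fluid stars whose equilibrium and perturbations obey the same relation $\rho(p)$ between energy density and pressure. We call such a star *admissible* if:

- $\rho(p)$ is continuous on $[0,p_c]$ and consists of finitely many pieces;
- either $\rho(0)>0$, or the lowest piece is a polytrope $p\propto\rho^\Gamma$ with $\Gamma>1$;
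- apart from such a polytropic piece, each piece is analytic on its closed interval;
- sound is slower than light: $\gamma\equiv d\rho/dp\ge\gamma_0>1$.

The number and form of the pieces are unknown. The class contains piecewise polytropes, interpolated tables with a polytropic envelope, and self-bound quark stars. It also contains the model of [1], for which $1/\gamma\le0.45$.

### 3.1 The polar equations

The background metric is $-e^\nu dt^2+e^\lambda dr^2+r^2d\Omega^2$, with $e^{-\lambda}=1-2\mu/r$. The equilibrium equations are

$$r'=e^{(\nu-\lambda)/2},\qquad \mu'=4\pi r^2\rho\,r',\qquad \nu'=2a,\qquad p'=-a(\rho+p), \tag{7}$$

where $a=e^{(\nu+\lambda)/2}(\mu+4\pi r^3p)/r^2$ is positive for $r>0$.

We use the formulation of Allen, Andersson, Kokkotas and Schutz [18]. The variables are the Regge–Wheeler function $K$, the combination $S=e^\nu(H_0-K)/r$, and $H=\delta p/(\rho+p)$. Put

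$$\kappa^2=-\omega^2,\qquad \Lambda=\ell(\ell+1)e^\nu/r^2,\qquad P=8\pi e^\nu(\rho+p)H .$$

Their eq. (14), the difference of their eqs. (15) and (17), and their eq. (16) become, with $F=rK$,

$$S''-(\kappa^2+V)S=WK, \tag{8}$$

$$\kappa^2K-aK'=e^{-(\nu+\lambda)/2}S'+\frac{\ell(\ell+1)}{2r}S+e^\nu\Big(\frac{4\mu}{r^3}+8\pi p\Big)K-P, \tag{9}$$

$$\begin{aligned}
H''&+\Big[\frac{2r'}{r}+(1-\gamma)a\Big]H'-(\Lambda+\gamma\kappa^2)H=\frac{1-\gamma}{2}\,a\,(K'-re^{-\nu}S')\\
&+\big[2\gamma a^2-4\pi e^\nu(\rho+3p)\big]K-\frac{3+\gamma}{2}P\\
&+re^{-\nu}\Big[(1+\gamma)a^2-(1-\gamma)\frac{ar'}{2r}-4\pi e^\nu(\rho+3p)\Big]S .
\end{aligned} \tag{10}$$

Here

$$V=\Lambda-e^\nu\Big[4\pi(\rho+3p)+\frac{2\mu}{r^3}\Big],\qquad W=-\frac{4e^{2\nu}}{r^4}\Big[\frac{(\mu+4\pi r^3p)^2}{r-2\mu}+4\pi\rho r^3-3\mu\Big].$$

Equations (8) and (9) also hold outside the star, with $P=0$.

At the centre $S/r$, $K$ and $H$ vanish as $r^\ell$. Since $\rho=\rho_c+O(r^2)$, the quantities $V-\Lambda$, $W/r$, $a/r$ and $r''/r$ are bounded.

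At the surface $S$, $S'$ and $K$ are continuous, and the Lagrangian pressure perturbation vanishes. With the radial Euler equation, this last condition reads

$$\kappa^2H+aH'=\frac a2(K'-re^{-\nu}S')-2a^2K-re^{-\nu}\Big(a^2+\frac{ar'}{2r}\Big)S, \tag{11}$$

with derivatives taken from inside. This is eq. (28) of [18]. Its coefficients depend only on $M$ and on the radius $R$.

Outside the star, eqs. (20), (21) and (34) of [18] give

$$K=Z'+b_1Z,\qquad S=\kappa^2Z+b_2Z'+b_3Z, \tag{12}$$

where the $b_j$ depend only on $r$, $M$ and $\ell$.

The regular solution is constructed in the usual way [19], by combining the two solutions regular at the centre so as to satisfy the surface condition. The coefficients of the equations are polynomials in $\kappa^2$, and the indices at the singular points (the centre, and a polytropic surface) do not depend on $\kappa$. The local solutions are therefore entire in $\kappa^2$. With a suitable normalization, so are $Z$ and $Z'$ at any exterior point. It follows that

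$$\mathcal R=-\frac{ZX_-'-Z'X_-}{ZX_+'-Z'X_+}$$

is meromorphic for ${\rm Re}\,\omega>0$. Its poles are quasi-normal frequencies.

If two stars of mass $M$ have the same $\mathcal R$ on a real interval, the exterior Wronskian $Z_1Z_2'-Z_2Z_1'$ vanishes there, and hence for all $\kappa^2$. By (12), their exterior solutions are then proportional at large real $\kappa$ as well. We shall show that this cannot happen for distinct stars.

### 3.2 The solution at large imaginary frequency

From now on $\kappa$ is real and large, and $\lesssim$ denotes an inequality up to a constant independent of $\kappa$. We shift $x$ so that $x=0$ is a point outside the stars under consideration.

On an interval ending at $x=0$, take a weight $\beta\propto e^{q\theta(x)}$. We require that $|\theta'|\le1$, that $\theta$ be smooth apart from concave corners, and that it be constant near the centre if the interval reaches it. Let $C_0\ge1$ be a bound on $\theta''+2|r'\theta'|/r$, and put $q=\kappa-C_0$. Then

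$$|\beta'|\le\kappa\beta,\qquad \beta''+\frac{2r'}{r}\beta'\le(q^2+C_0q)\beta\le(\kappa^2-\kappa)\beta . \tag{13}$$

Write $\|y\|=\sup|y|/\beta$, and let $|y|_\partial$ be the largest value of $|y|/\beta$ at the ends of the interval. For $H$ the supremum is taken inside the star, and only the lower end is counted.

For later use we add sources $f_1,f_2,f_3$ to the right-hand sides of (8), (9) and (10). We claim that

$$\begin{aligned}
\|S/r\|&\lesssim\kappa^{-1}\big(\|K\|+\|f_1/r\|\big)+|S/r|_\partial,\\
\|S'\|&\lesssim\kappa\|S/r\|+\|K\|+\|f_1/r\|,\\
\kappa^2\|K\|+\|aK'\|&\lesssim\|S'\|+\|S/r\|+\|P\|+\|f_2\|+\kappa^2|K|_\partial,\\
\kappa^2\|H\|&\lesssim\|S'\|+\|S/r\|+\|aK'\|+\|K\|+\|f_3\|+\kappa^2|H|_\partial .
\end{aligned} \tag{14}$$

The proof uses the maximum principle. Suppose that $y$ is $C^1$ and piecewise $C^2$, and that $y/\beta$ has a positive interior maximum. This cannot occur at a concave corner of $\beta$. Elsewhere it implies $y'=y\beta'/\beta$ and $y''\le y\beta''/\beta$, with one-sided derivatives if necessary. Negative minima are treated by changing the sign of $y$.

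*First line.* The function $T=S/r$ satisfies
$$T''+\frac{2r'}{r}T'-(\kappa^2+\Lambda)T=O(|T|+|K|)+f_1/r .$$
At an interior maximum of $T/\beta$, the left side is at most $-\kappa T$ by (13). The term $O(|T|)$ is absorbed for large $\kappa$.

*Second line.* On an interval of length $h$, Taylor's formula gives
$$\sup|y'|\le\frac2h\sup|y|+h\sup|y''| . \tag{15}$$
Apply this to $S$, with $h$ a small multiple of $\min(r,1/\kappa)$, so that $r$ and $\beta$ vary by bounded factors. Then use (8) to bound $S''$.

*Third line.* At a positive maximum of $K/\beta$ other than the upper end, the right derivative obeys $K'\le\kappa K$. This remains true at the surface, where $K'$ may jump. The left side of (9) is thus at least $(\kappa^2-a\kappa)K$, which bounds $\kappa^2\|K\|$. Equation (9) itself then bounds $\|aK'\|$.

*Fourth line.* At an interior maximum of $H/\beta$, the left side of (10) is at most $-(\gamma-1)(\kappa^2-a\kappa)H$. Moreover $\gamma-1\ge(1-1/\gamma_0)\gamma$. The right side is bounded by
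$${\rm const}\cdot\gamma\,\big(|S'|+|S/r|+|aK'|+|K|+|H|+|f_3|\big).$$
The factor $\gamma$ cancels, so its divergence at a polytropic surface is harmless. If the maximum is at the surface, then $H'\ge-\kappa H$ there, and (11) gives the same bound. This proves (14).

We first apply (14) to the regular solution, with no sources, between the centre and $x=0$. Fix a point $x_2$ away from the centre, and take $\theta=x$ for $x\ge x_2$.

By (12) and the homogeneous Zerilli equation, at $x=0$ we have
$$S=\kappa^2Z+O(|Z|+|Z'|),\qquad S'=\kappa^2Z'+O(\kappa^2|Z|+|Z'|).$$
Hence $\kappa^2|K|\lesssim\kappa^2(|Z|+|Z'|)\lesssim|S|+|S'|$ at that point, which controls $|K|_\partial$. Since $\|P\|\lesssim\|H\|$, the last three lines of (14) give
$$\kappa^2\|K\|+\kappa^2\|H\|+\|aK'\|+\|S'\|\lesssim\kappa\|S/r\| .$$
The first line then gives $\|S/r\|\lesssim|S/r|_\partial$. A non-trivial solution therefore has $S(0)\neq0$, and we normalize it by $S(0)=1$. For $x\ge x_2$ we obtain

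$$S=O(e^{\kappa x}),\qquad S',\,K'=O(\kappa e^{\kappa x}),\qquad K,\,H=O(\kappa^{-1}e^{\kappa x}). \tag{16}$$

Where $\gamma$ is bounded, (10) and (15) with $h=1/\kappa$ also give $H'=O(e^{\kappa x})$.

Finally, the combinations $y_\pm=S'\pm\kappa S$ satisfy $y_\pm'=\pm\kappa y_\pm+O(e^{\kappa x})$. Fix $x_1>x_2$. Integrating outwards from $x_2$ gives $y_-=O(\kappa^{-1}e^{\kappa x})$ for $x\ge x_1$. Integrating inwards from $y_+(0)=2\kappa+y_-(0)$ gives $y_+=[2\kappa+O(1)]e^{\kappa x}$. Therefore

$$S=e^{\kappa x}\left[1+O(\kappa^{-1})\right],\qquad x_1\le x\le0 . \tag{17}$$

### 3.3 The comparison of two stars

Consider two distinct admissible stars of mass $M$, and let $\Delta y=y_1-y_2$ at equal $x$. Let $x_0$ be the point below which they begin to differ, and put $s=x_0-x$. We first show that, as $s\to0^+$,

$$\Delta\rho=Cs^k[1+o(1)],\qquad \Delta r,\ \Delta\mu,\ \Delta\nu,\ \Delta p=O(s^{k+1}), \tag{18}$$

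for some $C\ne0$ and $k\ge0$. There are two cases.

**a)** *The radii, the surface densities or the surface polytropes differ.* Then $x_0$ is the outer of the two surfaces. By (7), the density just below a surface behaves as a constant times a power of the depth. The exponent is $1/(\Gamma-1)$ for a polytrope and $0$ for a self-bound star. At given $M$ and $R$, the constant and the exponent determine the polytrope or the surface density. The leading terms of the two stars therefore cannot cancel. This gives the first relation in (18), and also $\rho_i+p_i=O(s^k)$ for each star. The other relations follow from (7) by Gronwall's inequality.

**b)** *These data agree.* Let $p_0$ be the largest pressure up to which the equations of state coincide; it is positive if the surface is polytropic. Integrating (7) inwards, with $\nu$ as independent variable, shows that the stars coincide down to the point $x_0$ where $p=p_0$. This point is not the centre, since the stars are distinct. By piecewise analyticity, $\rho_1(p)-\rho_2(p)$ vanishes to a finite order $k\ge1$ as $p\to p_0^+$. Since $p'(x_0)\neq0$, Gronwall's inequality again gives (18). In this case both $\gamma_i$ are bounded near $x_0$, and $\Delta\gamma=O(s^{k-1})$.

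Suppose now that the two stars have the same $\mathcal R$. With the normalization $S_i(0)=1$, the differences $\Delta S$, $\Delta S'$ and $\Delta K$ vanish at $x=0$. Fix $x_1$ slightly below $x_0$, and use on $[x_1,0]$ the weight

$$\beta=e^{\kappa x_0}\exp\big[q\min(s,-s/2)\big].$$

It has one concave corner, at $x_0$. For $j\geq 0$ it satisfies

$$s^je^{\kappa x}\lesssim\kappa^{-j}\beta\quad(s>0),\qquad \int_{x_1}^0e^{\kappa x}\beta\,dx\lesssim e^{2\kappa x_0}. \tag{19}$$

By (16), the boundary terms at $x_1$ are exponentially small relative to $\beta$. Factors of $r$ are immaterial on this interval.

The differences satisfy the equations of star 2, with $\Delta P$ in place of $P$ in (9). The sources are the differences of the coefficients applied to solution 1, and they vanish for $s<0$. Apart from $P$, the coefficients of (9) contain neither $\rho$ nor $\gamma$. Thus (16) and (18) give
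$$f_1=O(s^ke^{\kappa x}),\qquad f_2=O(\kappa s^{k+1}e^{\kappa x}),$$
and by (19), $\|f_1\|+\|f_2\|\lesssim\kappa^{-k}$.

It remains to control the fluid term $\Delta P$. In case a), each $P_i$ vanishes for $s<0$ and is $O(\kappa^{-1}s^ke^{\kappa x})$ for $s>0$. Hence $\|\Delta P\|\lesssim\kappa^{-k-1}$.

In case b) we have $\|\Delta P\|\lesssim\|\Delta H\|+\kappa^{-k-1}$. The differences satisfy (11), because $M$ and $R$ agree. The largest terms of $f_3$ are $\Delta\gamma$ times $\kappa^2H_1$, $S_1'$ or $K_1'$. Therefore $f_3=O(\kappa s^{k-1}e^{\kappa x})$ and $\|f_3\|\lesssim\kappa^{2-k}$. Using the fourth line of (14), we find that in both cases

$$\|\Delta P\|\lesssim\kappa^{-k}+\kappa^{-2}\big(\|\Delta S'\|+\|\Delta S\|+\|a\Delta K'\|+\|\Delta K\|\big).$$

The third, second and first lines of (14) now give, in turn,

$$\kappa^2\|\Delta K\|\lesssim\|\Delta S'\|+\|\Delta S\|+\kappa^{-k}\lesssim\kappa\|\Delta S\|+\|\Delta K\|+\kappa^{-k}\lesssim\|\Delta K\|+\kappa^{-k}.$$

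Consequently,

$$\|\Delta K\|\lesssim\kappa^{-k-2},\qquad \|\Delta S\|\lesssim\kappa^{-k-1}. \tag{20}$$

On the other hand, eq. (8) for the two stars implies

$$\big[S_2S_1'-S_1S_2'\big]_{x_1}^{0}=\int_{x_1}^0\Delta V\,S_1S_2\,dx+\int_{x_1}^0\big[\Delta W\,S_2K_1+W_2(S_2\Delta K-K_2\Delta S)\big]dx. \tag{21}$$

The bracket on the left vanishes at $x=0$ and is $O(\kappa e^{2\kappa x_1})$ at $x_1$. Since $\Delta W=O(s^k)$, eqs. (16), (19) and (20) show that the second integral is $O(\kappa^{-k-2}e^{2\kappa x_0})$.

In the first integral $\Delta V=-4\pi e^\nu\Delta\rho+O(s^{k+1})$. By (17) and (18), that integral equals

$$-4\pi Ce^{\nu(x_0)}\,\frac{e^{2\kappa x_0}}{(2\kappa)^{k+1}}\left[\int_0^\infty y^ke^{-y}dy+o(1)\right].$$

This exceeds the other terms of (21) by at least a factor of order $\kappa$, so (21) fails for large $\kappa$. We have reached a contradiction.

The axial perturbations obey $Z''=(\kappa^2+V_{\rm ax})Z$, with $V_{\rm ax}=\Lambda+e^\nu[4\pi(\rho-p)-6\mu/r^3]$ [20]. The same proof applies, with $Z$ in place of $S$ and with $K$ and $H$ omitted.

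Thus, *two admissible stars of equal mass are identical if their reflection coefficients, for one $\ell\ge2$ and one parity, agree on a real frequency interval.*

## 4. From a single encounter to the equation of state

Fix $M$, $m_0$, the orbit, and a multipole $(\ell,m)$ whose signal is not identically zero. Then $A_+\not\equiv0$, so its zeros are isolated. If two admissible stars give the same amplitude $Z_\infty$ on an interval, eq. (3) shows that $\mathcal R_1=\mathcal R_2$ there. By section 3 the stars are identical.

The quantity displayed in [1] is the energy spectrum, which contains no phase. For a star and for real $\omega$,

$$|A_-+\mathcal RA_+|^2=2A_+A_-+\mathcal RA_+^2+\frac{A_-^2}{\mathcal R}.$$

Equality of two spectra on an interval therefore implies

$$(\mathcal R_1-\mathcal R_2)\left(\mathcal R_1\mathcal R_2A_+^2-A_-^2\right)=0 .$$

Both factors are meromorphic for ${\rm Re}\,\omega>0$, so one of them vanishes in the whole half-plane. If it is the first, the stars are identical. Otherwise

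$$\mathcal R_1\mathcal R_2A_+^2=A_-^2 . \tag{22}$$

This fixes $\mathcal R_2$, so at most one other star can share the spectrum of star 1.

We say that the encounter *excites* a damped mode of star 1 if $\mathcal R_1$ has a pole at some $\omega_n$, with ${\rm Re}\,\omega_n>0>{\rm Im}\,\omega_n$, and $A_+(\omega_n)\ne0$. For a simple pole, this means precisely that the signal (3) has a non-zero residue there.

In this situation (22) forces $\mathcal R_2(\omega_n)=0$, because $A_-$ is analytic. The relation $|\mathcal R_2|=1$ on the real axis continues to $\mathcal R_2(\omega)\overline{\mathcal R_2(\bar\omega)}=1$. Hence $\mathcal R_2$ has a pole at $\bar\omega_n$, in the upper half-plane. Star 2 then has a growing mode, and is unstable.

We have proved the following.

**Theorem.** *Let a mass $m_0$ be scattered by an admissible star of mass $M$, along an assigned geodesic with $E>1$ which remains outside the star. Choose any radiating multipole $(\ell,m)$ with $\ell\geq 2$, polar or axial, and any open interval of positive frequencies. Among the admissible stars of mass $M$ lying inside the turning point:*

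1. *the amplitude $Z_\infty(\omega)$ on that interval determines the star, i.e. its radius, its interior metric, and $\rho(p)$ for $0\le p\le p_c$;*
2. *the energy spectrum $dE_{\ell m}/d\omega$ on that interval is shared by at most one other star;*
3. *if the encounter excites at least one damped mode, no other stable star has that energy spectrum.*

## 5. Concluding Remarks

The calculations of [1, 2] showed that a scattered mass distinguishes a particular star from a black hole. We have shown that its signal distinguishes every admissible star from every other one of the same mass. The excitation of the f mode, found numerically in those papers, is just the condition under which the energy spectrum suffices. We have not proved that this condition holds for every star and orbit; statements 1 and 2 do not need it.

The result of section 3 makes no reference to the orbit. It shows that the polar quadrupole scattering phase, from which the dynamical tidal response is extracted in [5], determines the equation of state. Within the admissible class, a degeneracy of the kind found in [10] can therefore never extend exactly over a frequency band.

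The theorem concerns exact data, with known masses, orbit and distance. It uses analytic continuation, which is ill-conditioned, and it gives no estimate of the accuracy attainable with noisy data. Such estimates are the natural next step. The extension to internal density jumps, stratified matter and rotating stars also remains open.
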